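# A SHORT PROOF OF THE POLYNOMIAL BOUND ON REIDEMEISTER MOVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lackenby showed that a diagram of the unknot with $c$ crossings can be made trivial by at most $(236\,c)^{11}$ Reidemeister moves, passing only through diagrams with at most $(7c)^2$ crossings. We give a short, self-contained proof of this, with slightly better bounds.

## 1. Introduction

Reidemeister [15] showed in 1927 that any two diagrams of a knot are joined by a finite sequence of local moves. His theorem gives no hint of how long the sequence must be, even when the knot is trivial. In that case, Haken's algorithm for recognising the unknot [6] implies a computable bound. Hass and Lagarias [7] obtained an exponential one, and Hass and Nowik [9] found diagrams that need quadratically many moves. A polynomial bound was finally established by Lackenby [12], in a paper of more than seventy pages. He has since extended his method to each fixed link type [13]. Our aim is to give a much shorter proof for the unknot.

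**Theorem 1.1.** *A diagram of the unknot with $c\ge 1$ crossings can be converted to the trivial diagram by at most $(100\,c)^{10}\log(16c)$ Reidemeister moves, in such a way that no diagram along the way has more than $32c^2$ crossings.*

Logarithms are natural. Since $\log(16c)\le 3c$, this contains the main theorem of [12], where the two bounds are $(236\,c)^{11}$ and $(7c)^2$. The gain in degree is incidental; a route to degree 10 is already sketched in Section 10.1 of [12].

The earlier proof starts from Dynnikov's simplification of arc presentations [5], which built on work of Bennequin [1], Birman and Menasco [2] and Cromwell [3]. A spanning disc is tiled by its intersections with the pages of an open book, and a vertex of degree at most 3 in this tiling can be removed by a few moves. The disc may have exponentially many vertices. Lackenby's idea was to remove a whole family of parallel vertices at once. For this to be fast enough, the tiling must have no large Euclidean regions. He proves this using normal surfaces, branched surfaces, a covering space and first-return maps. The boundary of the disc requires a further layer of theory.

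We keep this overall strategy, but we make two changes.

The first is to replace the disc by a sphere that *contains* the knot. Such a sphere is described by a cyclic sequence of non-crossing matchings. No triangulation is needed, and there are no boundary singularities to classify.

The second concerns the Euclidean regions. A cut-and-paste argument shows that the area form on a minimal sphere has a primitive which takes equal values on parallel edges. It also shows that the number of patterns which this primitive can make on a Euclidean square grows only linearly with the side length. Two applications of the pigeonhole principle then contradict Stokes' theorem if the square is large. This takes the place of Sections 8 and 9 of [12].

The statement about arc presentations that we obtain is the following. Operations are defined in Section 2.2, and carriers and their weights in Section 3.1.

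**Theorem 1.2.** *Suppose that an arc presentation with $n$ arcs has a carrier of weight $N$. Then it can be reduced to one with two arcs by at most $6\times10^9\,n^6(\log N+1)$ operations, without the number of arcs ever exceeding $n$.*

The paper is arranged as follows. Section 2 treats arc presentations. Section 3 introduces carriers and the move that removes their vertices. Section 4 bounds the number of operations linearly in the weight, which suffices once the weight is small. Section 5 studies minimal carriers, and Section 6 shows that they contain no large Euclidean squares. The theorems are proved in Section 7, and Section 8 contains some remarks. We use only textbook topology and linear algebra. Sources are credited as we go, but no result is quoted from them.

## 2. Basic properties of arc presentations

The material in this section goes back to Cromwell [3].

### 2.1. Definitions

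Fix an oriented unknotted circle $A$ in $S^3$, the *binding*, and an open book of discs bounded by $A$. Choose $m\geq 3$ of these discs $H_1,\dots,H_m$, and call them *pages*. We refer to their cyclic order as *time*. The closed ball between $H_i$ and $H_{i+1}$ is a *wedge*.

A *book presentation* of a knot $K$ expresses it as a union of $n$ arcs, each properly embedded in a page, with arcs in the same page being disjoint. The $n$ points of $K\cap A$ are its *vertices*. It is an *arc presentation* if no page contains two arcs.

An arc presentation is recorded by the cyclic order of its arcs, the cyclic order of its vertices, and their incidences. Cut both cyclic orders to make them linear. Draw the arcs as horizontal segments and the vertices as vertical segments, in these orders, with incident segments sharing an endpoint. Let vertical segments always pass over. The result is a *rectangular diagram*. When $n=2$, it is the trivial diagram.

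### 2.2. Shuffles and merges

Two arcs are *independent* if their four endpoints are distinct and the two pairs do not interleave in $A$. Two vertices are *independent* if the four arcs at them are distinct and the two pairs do not interleave in time. An *operation* is one of the following.

1. A *shuffle*. Cut the cyclic order of the arcs, or of the vertices, and change the resulting linear order so that only independent pairs are reversed.
2. A *merge*, or its inverse. A merge takes arcs $pv$ and $vq$ that are consecutive in time, with $p\neq q$, and replaces them by a single arc $pq$.

**Lemma 2.1.** *Suppose that an operation turns $K$ into $K'$, and that both have at most $n$ arcs. Then any rectangular diagram of $K$ can be turned into some rectangular diagram of $K'$ by at most $2n^3$ Reidemeister moves, through diagrams with at most $n^2/2$ crossings.*

*Proof.* Turning the plane over about a diagonal interchanges arcs and vertices, so we need only consider arcs.

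To slide a horizontal segment $h$ over the next one, put a small step in $h$ and move this step from one end of $h$ to the other. At most one Reidemeister move occurs at each vertical segment, so the slide costs at most $n$ moves. We use it in two situations. First, if the two arcs are independent, the shorter can be slid over the longer while staying under the vertical segments. Second, the top segment has no crossings. So it can be lifted above everything else, together with its two vertical segments, and slid to the bottom in at most $n^2$ moves.

Hence the cut in the cyclic order can be put anywhere in at most $n^3$ moves. After this, a shuffle takes at most $n^2/2$ slides of the first kind. A merge is an isotopy or the retraction of a thin finger, and takes at most $n$ moves, each of which removes crossings.

During a slide, the $j$th vertical segment crosses at most $2\min(j-1,n-j)$ horizontal ones, and the step has at most one crossing. The total is at most $(n-1)^2/2+1\le n^2/2$. $\square$

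## 3. Spheres containing the knot

### 3.1. Carriers and standard form

A *carrier* for a book presentation $K$ is a 2-sphere $\Sigma\supset K$ that is transverse to $A$ and to the pages. The points of $\Sigma\cap A$ are its *vertices*, and their number is its *weight*. A *run* is a set of consecutive vertices.

A closed surface is *standard* if it meets each page in arcs, called *chords*, and each wedge in discs, called *faces*. The chords in $H_i$ give a non-crossing perfect matching $M_i$ of the vertices. The two ends of a chord are *partners*. Conversely, any cyclic sequence of non-crossing perfect matchings determines a standard surface: in each wedge, fill in the curves formed by $M_i\cup M_{i+1}$ with disjoint discs. In a standard carrier, the arcs of $K$ are chords.

**Lemma 3.1.** *A carrier can be turned into a standard union of spheres by compressing it away from $A\cup K$ and discarding spheres that miss $A$. Its arcs of intersection with the pages are unchanged.*

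*Proof.* Compress along the circles of intersection with the pages, innermost first. Then compress inside the wedges for as long as possible. An incompressible surface in a ball consists of discs and spheres, and we discard the spheres. Each compression turns a sphere into two spheres. $\square$

The component containing $K$ is then a standard carrier. Each of the two discs that $K$ bounds can only lose vertices in this process. The lemma applies in particular when we delete some pages that contain no arc of $K$.

A face with two sides is a *bigon*. Collapsing each bigon of a standard carrier to an edge gives a graph $\Gamma$ in a sphere, whose faces have even length at least 4. Each edge of $\Gamma$ represents a chord that persists through an interval of pages. The *degree* of a vertex is thus the number of wedges in which its partner changes.

A chord has an even number of vertices on each side, so it joins vertices of opposite parity along $A$. Hence $n$ is even. If $n\ge4$, then $K$ is a cycle in $\Gamma$. In this case, every degree is at least 2, because a vertex of degree 0 would lie in a sphere with only two vertices, and degree 1 is impossible.

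### 3.2. From diagrams to carriers

We *spread out* a book presentation by replacing each page with several copies, one for each of its arcs. This gives an arc presentation. Repeating the matchings shows that it inherits any standard carrier.

Three-page presentations are due to Dynnikov [4]. The spanning tree construction below is a variant of one used by Yoo [16].

**Lemma 3.2.** *Let $D$ be a diagram of the unknot with $c\geq1$ crossings. There is a book presentation $K$ with three pages and $n$ arcs, where $8\le n\le 8c$, such that*

1. *$K$ has a carrier;*
2. *adding at most $c$ kinks to $D$ gives, up to isotopy, a rectangular diagram of an arc presentation that differs by one shuffle from a spreading out of $K$.*

*Proof.* Add at most $c$ kinks to obtain a diagram $D'$ with writhe zero. It has $c'$ crossings, where $2\le c'\le 2c$. Take a small disc about each crossing. Join these by thin bands that run beside the edges of a spanning tree and miss $D'$, and join the result to infinity by one more such band. After an isotopy, this region is the upper half-plane. So $D'$ meets the horizontal axis in $n=4c'$ points. Above the axis it consists of $c'$ disjoint crosses, and below it of disjoint arcs.

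Take the axis to be $A$ and the lower half-plane to be $H_1$. Let $H_2$ and $H_3$ be half-planes tilted slightly below and above the upper half-plane. Lifting the under-strands to $H_2$ and the over-strands to $H_3$ defines $K$. Consider the thin ribbon along $K$ that is perpendicular to the plane of $D'$. It is transverse to $A$ and to the pages. Its core is unknotted, and it is untwisted because the writhe is zero. It therefore extends to a sphere, which we make transverse. This proves (1).

Now draw each of the $n$ arcs of $D'$ as three sides of a rectangle. Place wider arcs and crosses further from the axis, and put each over-strand just above its under-strand. This is a rectangular diagram isotopic to $D'$. Arcs from different crosses are independent, so one shuffle puts all the under-strands before all the over-strands. $\square$

### 3.3. Inserting a page

**Lemma 3.3.** *Let $M$ and $M'$ be the matchings in two consecutive pages, taken in either order. Let $ab$ be a chord of $M$ that is not in $M'$, and suppose that all the chords of $M$ on one side of $ab$ are in $M'$. Form $M''$ from $M'$ by replacing its chords $aa'$ and $bb'$ with $ab$ and $a'b'$. Then $M''$ is non-crossing. Inserting it between $M$ and $M'$ merely cuts a quadrilateral off one face and adds bigons.*

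*Proof.* No chord of $M'$ separates $a$ from $b$. So $aa'$ and $bb'$ border a common region of the page, and surgery along an arc in this region gives $M''$. The wedge between $M''$ and $M'$ contains the quadrilateral $a'abb'$ and bigons. In the other new wedge, $ab$ gives a bigon, and the old face through $a'abb'$ now runs directly from $a'$ to $b'$. $\square$

The matching $M''$ has more chords in common with $M$ than $M'$ has. So by repeating this, always with an innermost chord of $M-M'$, we can make every face of $\Gamma$ a quadrilateral without changing the vertices.

### 3.4. Removing a run of vertices

Let $\Sigma$ be a standard carrier of weight $N$ for an arc presentation $K$. A non-empty run $V$ is *removable* if the pages can be divided into two or three time intervals $J_j$ such that

1. in every page of $J_j$, the set of partners of $V$ is a fixed run $U_j$;
2. $V$ and the runs $U_j$ are pairwise disjoint;
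3. $K$ misses $V$ and meets at most one of the $U_j$.

The next result is our version of the moves of Cromwell and Dynnikov [3, 5], applied to many vertices at once as in [12].

**Proposition 3.4.** *If $V$ is removable, then at most six shuffles turn $K$ into an arc presentation $K'$ with a standard carrier of weight at most $N-|V|$. If $V$ lies in a disc $S\subset\Sigma$ bounded by $K$, then $K'$ bounds a disc in the new carrier with fewer vertices than $S$.*

*Proof.* **Two intervals.** By symmetry, we may assume that $K$ misses $U_2$. List the vertices in order as
$$U_1,\ X,\ V,\ Y,\ U_2,\ Z,$$
where the runs $X,Y,Z$ may be empty. During $J_1$ the run $X$ is matched to itself, and during $J_2$ so is $Y$.

Identify the two partners of each $v\in V$. This identifies $U_1$ and $U_2$ with a single run $U$, preserving their order. In each page, delete the chords at $V$, and regard those that remain as a matching of
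$$Y,\ U,\ X,\ Z.$$
This matching is non-crossing, since we have only deleted chords and relocated a run that is matched to itself.

Abstractly, the new surface comes from the old one by collapsing to a point, for each $v\in V$, the union of the chords and bigons at $v$. These unions are disjoint and contractible, and each meets $K$ at most once. So the topology of the surface and of the curve in it is unchanged, while $V$ has disappeared. The new knot $K'$ has the same arcs in the same pages, but its vertices in $X'=U_1\cup X$ have changed places with those in $Y$.

We realise this change by shuffles. Each arc of $K$ in $J_1$ has both or neither of its ends in $X'$. Shuffle those with both ends in $X'$ to the start of $J_1$. Likewise, shuffle the arcs with both ends in $Y$ to the start of $J_2$. The arcs now come in four consecutive groups: those of $J_1$ inside $X'$, the rest of $J_1$, those of $J_2$ inside $Y$, and the rest of $J_2$. Vertices in $Y$ meet only the second and third groups. Vertices in $X'$ meet only the fourth and first. So vertices in $X'$ are independent of those in $Y$, and one shuffle interchanges the two runs. Two more shuffles restore the order of the arcs, making five in all.

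Nothing here used the connectedness of the surface.

**Three intervals.** We use one shuffle to reduce to the previous case. Choose the labels so that $J_1,J_2,J_3$ are in time order and $U_1,U_3$ separate $V$ from $U_2$. Let $L\supset U_1$ and $R\supset U_3$ be the two runs between $V$ and $U_2$. Number the pages so that $J_2=\{1,\dots,r\}$. For $i\in J_2$, we have $M_i=L_i\cup B\cup R_i$, where $B$ joins $V$ to $U_2$, and $L_i$ and $R_i$ are matchings of $L$ and $R$.

Consider the chords of $M_0$ with ends in $V$, in $U_1$, or in the run between these that misses $U_2$. Apply Lemma 3.3 between $M_0$ and $M_1$ to these chords, innermost first, skipping any that are already common to both pages. Only vertices of $V\cup L\cup U_2$ are involved. We arrive at a page next to $M_0$ with matching $L^*\cup R_1$, where $L^*$ joins $V$ to $U_1$. In the same way, insert pages between $M_r$ and $M_{r+1}$, ending next to $M_{r+1}$ with $L_r\cup R^*$, where $R^*$ joins $V$ to $U_3$.

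Suppose that two complementary runs are each matched to themselves throughout an interval of pages. Then we may let all the changes in one run happen before all the changes in the other, since this only alters the number of bigons. Do this from $L^*\cup R_1$ to $M_r$, letting the changes in $R$ come first. Then do it from $L_1\cup B\cup R_r$ to $L_r\cup R^*$, letting the changes in $L$ come last. The sequence becomes
$$M_0,\quad L^*\cup R_1,\ \dots,\ L^*\cup R_r,\quad \cdots\quad,\ L_1\cup R^*,\ \dots,\ L_r\cup R^*,\quad M_{r+1}.$$
The arcs of $K$ that lay in $J_2$ are now in the two displayed groups, with those in $R$ before those in $L$. This is one shuffle.

Delete the pages between the two groups. By Lemma 3.1, the remaining matchings define a union of spheres, in which $V$ is joined only to $U_1$ and $U_3$. Apply the first case, and keep the component that contains the knot. $\square$

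## 4. Simplifying arc presentations of the unknot

The following bound is good when the weight is small. It corresponds to Theorem 4.2 of [12], where an outermost disc is used in a similar way.

**Proposition 4.1.** *An arc presentation with $n$ arcs and a carrier of weight $N$ can be reduced to one with two arcs by at most $6N$ operations, without the number of arcs exceeding $n$.*

*Proof.* Make the carrier standard, and let $S$ be one of the discs that $K$ bounds in it. Suppose that $K$ has at least four arcs. We show that at most six operations either finish the job or reduce the number of vertices in $S$. By Lemma 3.3, we may assume that every face of $\Gamma$ is a quadrilateral.

*Claim.* One of the following holds.

1. Some interior vertex of $S$ has degree at most 3 and at most one partner on $K$.
2. Some face of $S$ has two consecutive edges in $K$, and its fourth vertex is not on $K$.
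3. Some face of $S$ has three consecutive edges in $K$.

A *shortcut* is a path of one or two edges that is properly embedded in $S$. Among the discs cut off by shortcuts, let $S'$ have the fewest faces. If there is no shortcut, let $S'=S$. In either case, no shortcut is properly embedded in $S'$, since it would cut off a smaller disc.

Let $q(v)$ be the number of corners of faces of $S'$ at $v$. Euler's formula gives
$$\sum_{v\in\operatorname{int}S'}(4-q(v))+\sum_{v\in\partial S'}(2-q(v))=4.$$
The vertices of the shortcut bounding $S'$ contribute at most 3. So some other vertex $v$ contributes positively.

If $v$ is interior to $S'$, then it has degree at most 3. Two partners on $K$ would give a shortcut properly embedded in $S'$, so (1) holds. Otherwise $v$ is on $K$, and its two edges in $K$ lie in one face $pvqx$. If $x\notin K$, then (2) holds. If $x\in K$, then each of $px$ and $qx$ is an edge of $K$ or a shortcut. They are not both shortcuts, since one would then be properly embedded in $S'$. So (3) holds, and the claim is proved.

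In case (1), the vertex is removable, and we apply Proposition 3.4.

In the other cases, let $pvqx$ be the face, labelled so that $K$ contains the path $pvq$ in case (2) and $pvqx$ in case (3). Add some empty copies of the two pages that bound its wedge. Move each of these two or three arcs of $K$ into one of the copies, through the pages in which its chord persists. Each such move is a shuffle, because chords in a common page are disjoint. We can arrange that the arcs become consecutive in time, with $pv$ next to $vq$.

Merge $pv$ and $vq$ into $pq$. In case (2), an inverse merge replaces $pq$ by the chords $px$ and $xq$. In case (3), a second merge replaces $pq$ and $qx$ by the chord $px$. We have used at most five operations. Either two arcs remain, or the new knot lies in the same sphere and bounds $S$ with this face removed, a disc with fewer vertices. $\square$

## 5. Minimal carriers

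In this section, $K$ is a book presentation with $n\geq4$ arcs and $m$ pages, and $\Sigma$ is a standard carrier of least weight. By Lemma 3.1, no carrier has smaller weight.

### 5.1. Types and blocks

The *location* of a vertex is the component of $A-K$ that contains it, or the vertex itself if it is on $K$. There are $2n$ locations. The *type* of a chord consists of its page and the locations of its ends. The *type* of a face consists of its wedge and the set of types of its chords.

**Lemma 5.1.** *The vertices of a face have distinct locations.*

*Proof.* Suppose not. Among pairs of vertices with the same location and on a common face, choose a closest pair $p,q$. Let $F$ be their face and $W$ its wedge. The boundary of any other face in $W$ separates the sphere $\partial W$ and misses $\partial F$. It therefore crosses the segment $[p,q]$ an even number of times. By our choice, there is then no vertex between $p$ and $q$.

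So $[p,q]$, together with an arc in $F$, bounds a disc in $W$ whose interior misses $\Sigma$. This disc misses $K$. Pushing $\Sigma$ across it reduces the weight by 2, a contradiction. $\square$

In particular, no chord has both ends in one location. So every chord lying between two chords of the same type also has that type. The chords of a given type are therefore parallel, and their ends form two runs.

Each page has at most $3n$ types of chord. At most $n$ have an end on $K$, and the others give a non-crossing family of sides and diagonals of an $n$-gon. Thus each page divides the vertices into at most $6n$ runs. The runs of the common refinement of these divisions are called *blocks*. There are at most $6mn$ blocks.

**Lemma 5.2.** *All the vertices of a block have the same degree. When $K$ is an arc presentation, a block of degree at most 3 with at least two vertices is removable.*

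*Proof.* By Lemma 5.1, the partner of a vertex changes across a wedge exactly when the location of that partner changes. These locations are the same throughout a block, which proves the first statement.

If the degree is 2 or 3, then any two among a vertex and its partners lie on a common face, and so have different locations. This gives conditions (1) and (2) of Section 3.4. A chord with an end on $K$ is the only one of its type, which gives (3). $\square$

### 5.2. The region between neighbouring cells

By Lemma 5.1, the chords of two faces of the same type correspond in pairs. The rectangles between corresponding chords fit together to form an annulus in the boundary of the wedge, and every curve of $\Sigma$ in this annulus has that type too. So the faces of a given type are parallel and linearly ordered, just as the chords are.

Two cells are *neighbours* if they are consecutive vertices in one location, or consecutive chords or faces of one type. Between two neighbours lies a product region whose interior misses $\Sigma$: a segment, a rectangle or a prism. These regions form an $I$-bundle over a 2-complex $\Pi$, which has one cell for each pair of neighbours. Each component of the bundle lies on one side of $\Sigma$, and the bundle misses $K$.

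Let $C_*$ be the real chain complex on the vertices, chords and faces, with
$$\partial(pq)=p+q,\qquad \partial F=(\text{chords of }F\text{ in the later page})-(\text{chords of }F\text{ in the earlier page}).$$
Changing the signs of alternate vertices turns this into the cellular chain complex of $\Sigma$. So $H_2(C_*)$ is spanned by the sum of all the faces.

The same formulas define a complex $\overline C_*$ on the locations, chord types and face types. Let $P_*$ be the kernel of the projection $C_*\to\overline C_*$. The differences of neighbours form a basis of $P_*$. If a rectangle has chords $e,e'$ and segments $[p,p']$, $[q,q']$, both oriented along $A$, then
$$\partial(e-e')=\pm\big((p-p')-(q-q')\big).$$
For a prism, the boundary is a cycle with coefficients $\pm1$ on the surrounding rectangles. So $P_*$ is the cellular chain complex of $\Pi$.

Let $w\in\overline C_2$ be the vector that counts the faces of each type. Fix an ordering of the finitely many possible face types. We call $\Sigma$ *minimal* if $w$ is lexicographically least among the standard carriers of least weight. From now on, we assume this.

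The next argument is an exchange of discs of the kind used by Jaco and Tollefson [10]. It also appears in the proof of Proposition 9.15 of [12].

**Proposition 5.3.** *The $I$-bundle over $\Pi$ is trivial, and $H_1(\Pi;\mathbb R)=0$.*

*Proof.* Take a simple closed path in the 1-skeleton of $\Pi$. Over it lies a band $T$ of rectangles, properly embedded in one side of $\Sigma$. It is not a Möbius band, since adding a disc of $\Sigma$ would then give a projective plane in $S^3$. This proves that the bundle is trivial.

So $T$ is an annulus, and $\partial T$ cuts $\Sigma$ into two discs $E_0,E_1$ and an annulus $E$. The sphere $E_0\cup T\cup E_1$ bounds a region $B$ whose interior misses $\Sigma$. The knot lies in one of $E_0$, $E_1$ and $E$.

If $K$ were in $E_0$ or $E_1$, then pushing $T$ slightly into $B$ would turn $\partial B$ into a carrier. It would have no new vertices, and would have lost those on $\partial T$. So $K\subset E$.

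Push a copy of $E_0$ slightly into $B$, preserving the pages, and slide its boundary along the rectangles of $T$ until it reaches $\partial E_1$. Replacing $E_1$ by this copy gives a standard carrier. Its vector of faces is $w+d$, where $d$ is the vector of $E_0$ minus that of $E_1$. Reversing the roles of the discs gives a standard carrier with vector $w-d$. The weights of these two carriers average to that of $\Sigma$, so both have least weight. Minimality now forces $d=0$.

Thus the chain $E_0-E_1$ lies in $P_2$. Along the two chords of a rectangle of $T$, the discs $E_0$ and $E_1$ leave into the same wedge, the one on the side of $B$. Hence $\partial(E_0-E_1)$ is our closed path, up to sign. Such paths span the 1-cycles of $\Pi$. $\square$

### 5.3. Three consequences

**Corollary 5.4.** *Fix a side of $\Sigma$, and let $\Sigma_0$ be the union of the cells that have a neighbour on this side. Then $\Sigma-\Sigma_0$ is connected and contains $K$.*

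*Proof.* The subcomplex $\Sigma_0$ consists of two copies of some components of $\Pi$. So $H_1(\Sigma_0;\mathbb R)=0$, and Alexander duality applies. $\square$

The exact sequence
$$H_2(C_*)\longrightarrow H_2(\overline C_*)\longrightarrow H_1(P_*)=0$$
shows that the kernel of $\partial\colon\overline C_2\to\overline C_1$ is spanned by $w$. A face that meets $K$ is the only one of its type, so $w$ has an entry 1 there. Fix such a type $\tau_0$. Then *the boundaries of the face types of $\Sigma$ other than $\tau_0$ are linearly independent*. A linear functional can therefore take any prescribed values on them, which gives the following.

**Corollary 5.5.** *There is a real function $\eta$ on the chord types with the following property. For every face $F$ that misses $K$, the value $\eta(\partial F)$ is $0$ if $F$ is a bigon, and $1$ otherwise.* $\square$

Independence also bounds the weight, by the method of Hass, Lagarias and Pippenger [8].

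**Corollary 5.6.** *If $m=3$ and $n\geq8$, then the weight of $\Sigma$ is at most $(2n)^{5n}$.*

*Proof.* There are at most $9n$ chord types, and hence at most $9n$ face types besides $\tau_0$. The boundary of each face type has at most $2n$ non-zero entries, all $\pm1$. Solve
$$\sum_{\tau\ne\tau_0}w_\tau\,\partial\tau=-\partial\tau_0$$
by Cramer's rule. Hadamard's inequality gives $w_\tau\le(2n)^{9n/2}$. So the weight is at most $2n(9n+1)(2n)^{9n/2}\le(2n)^{5n}$. $\square$

## 6. Euclidean squares in a minimal carrier

In this section, $K$ is an arc presentation with $n\ge4$ arcs and exactly $n$ pages, and $\Sigma$ is a minimal carrier. Set $g=6n^2$, so that there are at most $g$ blocks.

### 6.1. Charts and patterns

View $\mathbb Z^2$ as the square grid, and call a point *even* or *odd* according to the sum of its coordinates. A *chart* $f$ is defined on a connected subgraph of the grid. It assigns to each point $z$ a vertex $f(z)\notin K$ of degree 4, together with a bijection from the four directions at $z$ to the four edges of $\Gamma$ at $f(z)$. We require the following.

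1. The anticlockwise order of the directions corresponds to time order when $z$ is even, and to its reverse when $z$ is odd.
2. An edge $zz'$ of the subgraph is assigned the same edge of $\Gamma$ at both ends, and this edge joins $f(z)$ to $f(z')$.

A chart is determined by the vertex $f(z)$ and the edge assigned to east, at any one point $z$.

The edges round a face of $\Gamma$ lie alternately in the earlier and the later page of its wedge. So by (1), a path that keeps turning left follows the boundary of a face. In particular, each unit square in the domain goes to a quadrilateral face.

By Corollary 5.5, $\eta$ is constant on the chords that make up an edge of $\Gamma$ missing $K$. A chart therefore labels the edges of its domain with real numbers. We call this labelling its *pattern*. To *integrate* the pattern along a path, add the labels of the edges traversed from even to odd, and subtract the others.

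Going anticlockwise round a unit square, the edges traversed from even to odd are those in the earlier page. So the integral is $-1$. Summing over unit squares gives Stokes' theorem in this setting:

$(*)$ *For a chart on a square, the integral round a closed path is minus the signed area that the path encloses.*

### 6.2. Pushing a chart

Given a chart $f$, let $f'(z)$ be the vertex just after $f(z)$ along $A$ if $z$ is even, and the vertex just before it if $z$ is odd. Partners have opposite parity, so the segments from $f(z)$ to $f'(z)$ all lie on the same side of $\Sigma$. Say that $f$ is *obstructed* at $z$ if $f(z)$ and $f'(z)$ are in different blocks. Equivalently, some chord at $f(z)$ has no neighbour on that side.

On a given domain, at most $4g$ charts are obstructed at a given point $z$. This is because $f(z)$ must be at a specified end of a block, and there are four choices for east.

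**Lemma 6.1.** *For any chart on a path, there is a chart with the same pattern that is obstructed somewhere. For any chart on a square, there is a chart with the same pattern that is obstructed at a boundary point.*

*Proof.* If $f$ is nowhere obstructed, then passing to neighbouring chords makes $f'$ a chart with the same pattern. Each $f(z)$ moves monotonically along its block, so this can be repeated only finitely often. This deals with paths.

For squares, we must also show that if $f$ is unobstructed on the boundary, then it is unobstructed everywhere. Let $\Sigma_0$ be as in Corollary 5.4, for the side towards which we are pushing. Restoring the bigons, $f$ gives a map from the square to $\Sigma-K$. It is an immersion on the interior, and it sends the boundary along chords in $\Sigma_0$.

The local degree of this map is constant on the connected set $\Sigma-\Sigma_0$, and it is zero on $K$. All preimages count with the same sign, so the image lies in $\Sigma_0$. The image contains every chord at $f(z)$ when $z$ is an interior point. Hence $z$ is unobstructed. $\square$

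### 6.3. There is no large chart

The number of patterns on a square thus grows only linearly with its side. That few patterns should force periodicity is familiar from the theorem of Morse and Hedlund [14] and from work on Nivat's conjecture (see [11]). Here, a direct argument is enough.

**Proposition 6.2.** *There is no chart on the square $[0,390g]^2$.*

*Proof.* Set $k=65g$, and suppose that there is a chart on $[0,6k]^2$.

**Finding a period.** The square $[0,4k]^2$ has $16k$ boundary points. By Lemma 6.1, charts on it have at most $64gk<k^2$ patterns. Consider its $k^2$ translates by the vectors in $\{0,2,\dots,2k-2\}^2$. Two of them, $Q$ and $Q+v$, carry the same pattern.

Write $v=2\ell(a,b)$, where $\ell\ge1$ and $a,b$ are coprime. The rest of the argument is symmetric in the coordinates, so assume that $|b|\le|a|$. Note that $1\le \ell|a|<k$.

**The integral over a period takes many values.** Let $\alpha$ be a shortest grid path from $0$ to $2(a,b)$. It has at most $4|a|$ edges. For $p\in2\mathbb Z^2$, let $\gamma_p$ be the path from $p$ to $p+2v$ made of $2\ell$ translates of $\alpha$. Consider the $|a|k$ points
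$$p=p_0+(2i,2j),\qquad 0\le i<|a|,\quad 0\le j<k.$$
The first halves of their paths $\gamma_p$ fit in a box whose sides are shorter than $4k$. So we can choose $p_0\in 2\mathbb Z^2$ such that these first halves lie in $Q$. The second halves then lie in $Q+v$. Let $I(p)$ be the integral along the first half of $\gamma_p$.

Join two of these points $p,p'$ by a path $\beta$ in $Q$. The paths $\beta$ and $\beta+v$ have equal integrals. Together with the first halves of $\gamma_p$ and $\gamma_{p'}$, they form a closed path of signed area $\det(v,p'-p)$. So by $(*)$,
$$I(p')-I(p)=\det(v,p'-p).$$
If $p\neq p'$, this is non-zero, because $a,b$ are coprime and $|i-i'|<|a|$. Hence $I$ takes $|a|k$ different values.

**The integral over a period takes few values.** The two halves of $\gamma_p$ carry the same labels. So every subpath of half the length of $\gamma_p$ has integral $I(p)$. By Lemma 6.1, some chart on $\gamma_p$ with these labels is obstructed at a point $z$. There is a subpath of half the length that starts or ends at $z$.

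Up to translation by $2\mathbb Z^2$, there are at most $8|a|$ possibilities for this subpath and its marked end, given by a position in $\alpha$ and a direction. For each, at most $4g$ charts are obstructed at the marked end. Hence $I$ takes at most $32|a|g$ values.

It follows that $k\le32g$, which is a contradiction. $\square$

## 7. The Euler characteristic argument

**Theorem 7.1.** *Let $K$ and $\Sigma$ be as in Section 6, and let $N$ be the weight of $\Sigma$. Then some block of degree at most 3 has at least $N/(10^9n^6)$ vertices.*

*Proof.* Let $t$ be the number of vertices of degree 2 or 3. Writing $|F|$ for the length of a face of $\Gamma$, Euler's formula reads
$$\sum_v(4-\deg v)+\sum_F(4-|F|)=8.$$
So $t>0$, and
$$\sum_{\deg v>4}(\deg v-4)+\sum_F(|F|-4)\le2t.$$

Call a vertex *regular* if it is not on $K$, it has degree 4, and its four faces are quadrilaterals. A *dart* is a vertex together with an edge at it. We count the darts at irregular vertices.

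- Vertices of degree at most 3 have at most $3t$ darts.
- Vertices of degree at least 5 have at most $5\sum_{\deg v>4}(\deg v-4)$ darts.
- Vertices of degree 4 on a face of length at least 6 have at most $12\sum_F(|F|-4)$ darts.
- Vertices of degree 4 on $K$ have at most $4n$ darts.

The total is at most $27t+4n$.

Now take any dart, place it at the origin pointing east, and try to build a chart on $[0,390g]^2$. Extend it first along the bottom side and then up each column, stopping on reaching an irregular vertex. If we never stop, the quadrilateral faces supply the remaining horizontal edges, and we contradict Proposition 6.2. So we stop at some point $z$.

The point $z$ and the dart by which we arrive there determine the starting dart, as we can retrace our path. There are fewer than $(400g)^2$ points $z$, and at least $2N$ darts in all. Therefore
$$2N\le(400g)^2(27t+4n).$$

Let $s$ be the size of the largest block of degree at most 3. Then $t\le gs$ and $4n\le gs$. So
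$$N\le14\cdot400^2g^3s<10^9n^6s. \qquad\square$$

*Proof of Theorem 1.2.* We may assume that $n\ge4$. Set $\Lambda=10^9n^6$. Keep only the $n$ pages that contain arcs, and choose a minimal carrier.

Suppose that its weight exceeds $\Lambda$. Then the block given by Theorem 7.1 has at least two vertices, and so it is removable by Lemma 5.2. By Proposition 3.4, at most six shuffles give a new arc presentation with $n$ arcs, together with a carrier whose weight is at most $1-1/\Lambda$ times the old weight. Choose a minimal carrier for the new presentation, and repeat.

After $j$ rounds, the weight is at most $Ne^{-j/\Lambda}$. So there are at most $\Lambda\log N$ rounds, at the end of which the weight is at most $\Lambda$. Proposition 4.1 then finishes the job in at most $6\Lambda$ operations. $\square$

*Proof of Theorem 1.1.* Apply Lemma 3.2. By Corollary 5.6, the three-page presentation has a standard carrier of weight at most $(2n)^{5n}$, and hence so does its spreading out. By Theorem 1.2 and Lemma 2.1, the number of Reidemeister moves is at most
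$$c+2n^3\big(1+6\times10^9\,n^6(5n\log 2n+1)\big)\le72\times10^9\,n^{10}\log 2n.$$
Since $n\le8c$ and $72\times10^9\times8^{10}<10^{20}$, this is at most $(100\,c)^{10}\log(16c)$. Every diagram has at most $n^2/2\le32c^2$ crossings. $\square$

## 8. Final remarks

### 8.1. The degree of the bound

The exponent 10 is the sum $3+6+1$. An operation costs $O(n^3)$ Reidemeister moves, $O(n^6)$ operations halve the weight, and $O(n\log n)$ halvings are needed. The middle term looks the most wasteful. In Theorem 7.1, each irregular vertex is allowed to spoil as many darts as there are points in the square, and we make no use of any overlap between these sets of darts.

### 8.2. Further problems

We have treated only the unknot. The companion theorem for split links in [12] is not reproved here, because our proofs in Sections 5 and 6 use the fact that the sphere contains the knot. It would be worth adapting them to splitting spheres, and to the surfaces of higher genus in [13].

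One may also ask whether the graph $\Gamma$ of a minimal carrier has diameter bounded by a polynomial in $n$. This would be a geometric explanation for the absence of large Euclidean squares.

## References

1. D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983) 87–161.
2. J. Birman, W. Menasco, *Studying links via closed braids. IV. Composite links and split links*, Invent. Math. 102 (1990) 115–139.
3. P. Cromwell, *Embedding knots and links in an open book. I. Basic properties*, Topology Appl. 64 (1995) 37–58.
4. I. Dynnikov, *Three-page approach to knot theory. Encoding and local moves*, Funct. Anal. Appl. 33 (1999) 260–269.
5. I. Dynnikov, *Arc-presentations of links: monotonic simplification*, Fund. Math. 190 (2006) 29–76.
6. W. Haken, *Theorie der Normalflächen*, Acta Math. 105 (1961) 245–375.
7. J. Hass, J. Lagarias, *The number of Reidemeister moves needed for unknotting*, J. Amer. Math. Soc. 14 (2001) 399–428.
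8. J. Hass, J. Lagarias, N. Pippenger, *The computational complexity of knot and link problems*, J. ACM 46 (1999) 185–211.
9. J. Hass, T. Nowik, *Unknot diagrams requiring a quadratic number of Reidemeister moves to untangle*, Discrete Comput. Geom. 44 (2010) 91–95.
10. W. Jaco, J. Tollefson, *Algorithms for the complete decomposition of a closed 3-manifold*, Illinois J. Math. 39 (1995) 358–406.
11. J. Kari, M. Szabados, *An algebraic geometric approach to Nivat's conjecture*, arXiv:1605.05929.
12. M. Lackenby, *A polynomial upper bound on Reidemeister moves*, Ann. of Math. 182 (2015) 491–564.
13. M. Lackenby, *A polynomial upper bound on Reidemeister moves for each link type*, arXiv:2602.09923.
14. M. Morse, G. Hedlund, *Symbolic dynamics*, Amer. J. Math. 60 (1938) 815–866.
15. K. Reidemeister, *Elementare Begründung der Knotentheorie*, Abh. Math. Sem. Univ. Hamburg 5 (1927) 24–32.
16. H. Yoo, *A diagrammatic approach to the three-page index*, arXiv:2601.12846.
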